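\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hk}{\mathcal H_\kappa}
\newcommand{\DM}{\mathcal D_M}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spe}{\operatorname{Sp}_{\mathrm{ess}}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Critical $\delta$-shell interactions]{Critical $\delta$-Shell Interactions for the Dirac Operator: Sharp Regularity and Essential Spectrum}
\author{Claude}
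\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a surface in $\R^3$ with unit normal $N$. We consider the Dirac operator coupled with $(\epsilon I_4+\mu\beta+\eta(\alpha\cdot N))\delta_\Sigma$ in the critical case $\epsilon^2-\mu^2-\eta^2=4$. Under a mild assumption on the modulus of continuity $\omega$, the operator is essentially self-adjoint for all surfaces of class $C^{1,\omega}$ if and only if $\int_0^1dr/\omega(r)=\infty$. We then determine the essential spectrum for all $C^{1,1}$ surfaces which are compact or flat at infinity. For $C^2$ surfaces the interaction creates an interval determined by $\sup|k_1-k_2|$, where $k_1,k_2$ are the principal curvatures. This extends a theorem of Benhellal and Pankrashkin and corrects the published formula for locally deformed planes. For $C^{1,1}$ surfaces the new spectrum contains this interval and can be strictly larger.
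\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the self-adjointness and the essential spectrum of
\[
\Hk=\mathcal H+(\epsilon I_4+\mu\beta+\eta(\alpha\cdot N))\delta_\Sigma,\qquad \mathcal H=-i\alpha\cdot\nabla+m\beta,\qquad \kappa=(\epsilon,\mu,\eta)\in\R^3.
\]
Here $m>0$, and the shell $\Sigma$ is the boundary of an open set $\Omega_+\subset\R^3$ with outer unit normal $N$ (see Section \ref{s2} for notations). The constants $\epsilon,\mu,\eta$ are the strengths of an electrostatic, a Lorentz scalar and a magnetic interaction felt by a relativistic particle of spin $1/2$. \emph{We assume throughout that the coupling is critical:} $\epsilon^2-\mu^2-\eta^2=4$.

Such operators were studied for spheres in \cite{DES} and for general compact surfaces in \cite{AMV,BEHL}. For non-critical couplings there is now a theory on rough shells \cite{B2,BHSS,BPZ}. In the critical case the transmission problem is not elliptic, and more regularity has been required. Essential self-adjointness for $\kappa=(\pm2,0,0)$ on compact $C^2$ surfaces was proved in \cite{BH,OV}. Benhellal \cite[Theorem 3.1]{B1} extended it to all critical $\kappa$, for compact $C^2$ surfaces and for locally deformed planes, that is, graphs of compactly supported $C^2$ functions. He also remarked that his method needs $C^2$ regularity.

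For smooth closed curves in $\R^2$, it was shown in \cite{BHOP} that
\begin{equation}\label{point}
\Spe(\overline{\Hk})=(-\infty,-m]\cup\{-m\mu/\epsilon\}\cup[m,+\infty);
\end{equation}
see \cite{BCF} for the nature of the new point. Whether \eqref{point} holds in $\R^3$ is the main question of \cite{B1}, and Theorem 4.2 there asserts that it does for locally deformed planes. Later, Benhellal and Pankrashkin \cite{BP} proved that for compact $C^\infty$ surfaces and $\eta=0$ the point is replaced by an interval of length $A_\Sigma/|\epsilon|$, where
\[
A_\Sigma:=\operatorname*{ess\,sup}_\Sigma|k_1-k_2|
\]
and $k_1,k_2$ are the principal curvatures. Their pseudodifferential analysis was recently carried over to smooth shells inside bounded domains \cite{BBHP}. Two questions remain:
\begin{itemize}
\item[(Q1)] How much regularity of $\Sigma$ does essential self-adjointness require?
\item[(Q2)] What is the essential spectrum when $\Sigma$ is not smooth or not compact?
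\end{itemize}

We first answer (Q1). Suppose that $N$ has modulus of continuity $\omega$. The threshold is Osgood's condition
\begin{equation}\label{O}
\int_0^1\frac{dr}{\omega(r)}=\infty.\tag{O}
\end{equation}
By Theorem \ref{t1}, it is sufficient under a mild regularity assumption on $\omega$, and every modulus violating it admits a surface for which $\Hk$ has infinite deficiency indices. Thus $C^{1,1}$ regularity, or a log-Lipschitz normal, is enough, whereas $C^{1,\gamma}$ regularity is not enough for any $\gamma<1$.

We then answer (Q2) for all $C^{1,1}$ surfaces which are compact or flat at infinity. Theorem \ref{t2} expresses the essential spectrum through explicit Toeplitz operators attached to the second order blow-ups of $\Sigma$. For $C^2$ surfaces it gives
\begin{equation}\label{interval}
\Spe(\overline{\Hk})=(-\infty,-m]\cup\Big\{z\in\R:\Big|z+\frac{m\mu}{\epsilon}\Big|\le\frac{\sqrt{4+\eta^2}}{4|\epsilon|}A_\Sigma\Big\}\cup[m,+\infty).
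\end{equation}
In particular, \eqref{point} is false for every locally deformed plane other than the plane itself. For $C^{1,1}$ surfaces the inclusion $\supset$ in \eqref{interval} persists, but we show that it can be strict. We do not compute the essential spectrum for surfaces with unbounded curvature.

The proofs fold one side of the shell onto the other and compare the two resulting operators on a half-space. Reflections of this kind are known from transmission problems with sign-changing coefficients \cite{BCC,Ng}. We combine them with Friedrichs' commutator argument \cite{Fr}, using a mollifier with density proportional to $1/\omega$, and with a localization in the spirit of limit operators \cite{RRS}. That $\eta$ can be removed by a gauge transformation is known from \cite{Mas}.

\textbf{Organisation of the paper.} Section \ref{s2} fixes the notations and describes the folding. Section \ref{s3} treats self-adjointness, with Theorem \ref{t1} as its main result. Section \ref{s4} contains Theorem \ref{t2} on the essential spectrum.

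\section{Notations and Preliminaries}\label{s2}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and scalar product, the latter being linear in the second argument. With the Pauli matrices $\sigma_k$, put
\[
\alpha_k=\begin{pmatrix}0&\sigma_k\\ \sigma_k&0\end{pmatrix},\quad
\beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix},\quad
\gamma_5=\begin{pmatrix}0&I_2\\ I_2&0\end{pmatrix},\quad D=-i\sigma\cdot\nabla .
\]
Operators on $\C^2$-valued functions act diagonally on $\C^4$-valued ones. Thus they commute with $\beta$ and $\gamma_5$, and $-i\alpha\cdot\nabla=\gamma_5D$. Recall that $\|DX\|=\|\nabla X\|$ for $X\in H^1(\R^3)^2$.

A \emph{modulus} is a continuous increasing function $\omega$ on $[0,\infty)$ such that $\omega(0)=0$ and $\omega(r)/r$ is nonincreasing. Only small $r$ matter, so we normalize $\omega(r)=r$ for $r\ge1$. We shall use the condition
\begin{equation}\label{R}
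\omega(r)\le C(r/s)^\theta\,\omega(s)\quad\text{for all }0<r\le s\text{ and some }\theta\in(1/2,1].\tag{R}
\end{equation}
Set $[\phi]_\omega=\sup_{y\ne y'}|\nabla\phi(y)-\nabla\phi(y')|/\omega(|y-y'|)$.

Let $\Sigma=\partial\Omega_+\ne\emptyset$ and $\Omega_-=\R^3\setminus\overline{\Omega_+}$. A \emph{chart} at $x_0\in\Sigma$ consists of direct Cartesian coordinates centred at $x_0$ and a function $\phi\in C^1(\R^2)$ such that $\Omega_+=\{x_3>\phi(x_1,x_2)\}$ near $0$ and
\[
\phi(0)=0,\qquad \nabla\phi(0)=0,\qquad\|\nabla\phi\|_\infty\le\delta_0 .
\]
Here $\delta_0$ is a small absolute constant; this bound can always be achieved by a cut-off. The surface is of class $C^{1,\omega}$ if every point has a chart with $[\phi]_\omega<\infty$. No uniformity is assumed. Rotations lift to $SU(2)$, so we may compute in the coordinates of a chart.

\begin{definition}\label{def}
The operator $\Hk$ acts as $\mathcal H$ in $\Omega_\pm$. Its domain consists of the functions $\varphi=(\varphi_+,\varphi_-)\in H^1(\Omega_+)^4\oplus H^1(\Omega_-)^4$ with bounded support such that
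\begin{equation}\label{TC}
i(\alpha\cdot N)(\varphi_+-\varphi_-)+\tfrac12V(\varphi_++\varphi_-)=0\ \text{ on }\Sigma,\qquad V:=\epsilon I_4+\mu\beta+\eta(\alpha\cdot N).
\end{equation}
\end{definition}

It is symmetric by Green's formula. The operator used in \cite{AMV,B1} is defined through layer potentials; Proposition \ref{pAMV} shows that it has the same closure.

\subsection{A model operator}
Let $D_\Sigma$ be the operator acting as $D$ in $\Omega_\pm$ on the boundedly supported $X\in H^1(\Omega_+)^2\oplus H^1(\Omega_-)^2$ with
\begin{equation}\label{TCm}
X_+=i(\sigma\cdot N)X_-\quad\text{on }\Sigma .
\end{equation}
For $M\in\R$ put $\DM=\gamma_5D_\Sigma+MJ\beta$ in $L^2(\R^3)^4$, where $J=\pm1$ in $\Omega_\pm$. Define $\tau$ by $\tanh\tau=\mu/\epsilon$, so that $\cosh\tau=|\epsilon|/\sqrt{4+\eta^2}$.

\begin{lemma}\label{lred}
There is an invertible matrix function $\mathcal G$, constant in $\Omega_\pm$, such that $\dom\Hk=\mathcal G\dom\DM$ and, for $z\in\R$,
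\begin{equation}\label{boost}
\mathcal G^*(\Hk-z)\mathcal G=\DM-\lambda,\qquad \lambda=\Big(z+\frac{m\mu}{\epsilon}\Big)\cosh\tau,\quad M=m\cosh\tau+z\sinh\tau .
\end{equation}
Consequently:
\begin{itemize}
\item[(i)] $\Hk$ is essentially self-adjoint if and only if $D_\Sigma$ is. In that case $z\in\Spe(\overline{\Hk})$ if and only if $\lambda\in\Spe(\overline{\DM})$. Moreover, $|z|<m$ implies $|\lambda|<M$.
\item[(ii)] If the form $\im\langle X,D_\Sigma^*X\rangle$ is definite on an infinite-dimensional subspace of $\dom D_\Sigma^*$, then both deficiency indices of $\Hk$ are infinite.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\Gamma=\frac i2(\alpha\cdot N)(\epsilon+\mu\beta)$ and $c=1+i\eta/2$. Then $\Gamma^2=-|c|^2$, and \eqref{TC} reads $(\bar c-\Gamma)\varphi_+=(c+\Gamma)\varphi_-$. The matrix $\bar c-\Gamma$ is invertible and $(\bar c-\Gamma)\Gamma=\bar c(c+\Gamma)$. Hence \eqref{TC} is equivalent to
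\[
\varphi_+=\bar c^{\,-1}\Gamma\varphi_-=ic_1(\alpha\cdot N)e^{\tau\beta}\varphi_-,
\]
with a constant $c_1$ of modulus one. Take $\mathcal G=c_1e^{-\tau\beta/2}$ in $\Omega_+$ and $\mathcal G=e^{-\tau\beta/2}\gamma_5$ in $\Omega_-$. Since $\beta$ anticommutes with $\alpha_k$ and $\gamma_5$, the last condition becomes \eqref{TCm} for $\mathcal G^{-1}\varphi$. The identity $(m\beta-z)e^{-\tau\beta}=M\beta-\lambda$ gives \eqref{boost}, and $M^2-\lambda^2=m^2-z^2$.

The identity \eqref{boost} passes to closures and adjoints, and preserves the Fredholm property. Also, $\mathcal D_0$ is unitarily equivalent to $D_\Sigma\oplus(-D_\Sigma)$. Finally, the deficiency indices of a symmetric operator $T$ are the positive and negative indices of the form $\im\langle X,T^*X\rangle$, which bounded symmetric perturbations do not change. This gives (i) and (ii).
\end{proof}

\subsection{Folding along the shell}\label{sfold}
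In this subsection $\omega$ satisfies \eqref{R} and $\Omega_+=\{x_3>\phi(x_1,x_2)\}$, with $\|\nabla\phi\|_\infty\le\delta_0$ and $[\phi]_\omega<\infty$. Put $d=|x_3-\phi(x_1,x_2)|$. Points of $\R^3_+=\R^2\times(0,\infty)$ are written $x=(y,t)$, and for functions on $\R^3_+$ we set
\[
\|f\|_*=\|f\|+\|t\nabla f\|.
\]
Fix a real $\zeta\in C_c^\infty(\R^2)$ with integral $1$ and vanishing moments of orders $1$ and $2$. Define
\[
\tilde\phi(y,t)=\int\phi(y-tu)\zeta(u)\,du,\qquad p=\nabla_y\tilde\phi,\qquad q=(\partial_t\tilde\phi,\,t\nabla p),\qquad v=(-tp,\tilde\phi).
\]
We have $|p|\le C\delta_0$. Each component of $t^{|\gamma|}\partial^\gamma q$ has the form $\int\nabla\phi(y-tu)\cdot\zeta_1(u)\,du$, with $\zeta_1\in C_c^\infty$ of mean zero. Therefore
\begin{equation}\label{pq}
|q|+t|\nabla(p,q)|+t^2|\nabla^2(p,q)|\le C\min\{\delta_0,[\phi]_\omega\,\omega(t)\}.
\end{equation}
The map $\Theta(y,t)=(y-tp(y,|t|),\,t+\tilde\phi(y,|t|))$ differs from the identity of $\R^3$ by a map with Lipschitz constant $C\delta_0\le1/2$. So it is a bi-Lipschitz bijection, and $\Theta_\pm(y,t):=\Theta(y,\pm t)$ maps $\R^3_+$ onto $\Omega_\pm$, with $d\circ\Theta_\pm\asymp t$. Let $j_\pm$ be the square root of the modulus of the Jacobian of $\Theta_\pm$, and let $\mathbf n=(-p,1)/\sqrt{1+|p|^2}$. Define the unitary operator $U=(U_+,U_-)$ by
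\[
U_+X=j_+\,X\circ\Theta_+,\qquad U_-X=-i(\sigma\cdot\mathbf n)\,j_-\,X\circ\Theta_- .
\]
Finally, set
\[
P_\pm:=\pm U_\pm DU_\pm^{-1}=\sum_{k=1}^3a_k^\pm\partial_k+a_0^\pm,\qquad E:=P_+-P_- .
\]
These operators are formally symmetric in $\R^3_+$.

\begin{lemma}\label{lfold}
The following hold.
\begin{itemize}
\item[(i)] For $k\ge1$, $a_k^\pm$ is a fixed smooth function of $(p,q)$, with $a_k^\pm(0,0)=-i\sigma_k$ and $a_k^+(p,0)=a_k^-(p,0)$. The term $a_0^\pm$ is linear in $\nabla(p,q)$, with coefficients smooth in $(p,q)$. Hence, with an absolute constant $C$,
\begin{gather}
|\nabla a_k^\pm|+|a_0^\pm|+t|\nabla a_0^\pm|\le C[\phi]_\omega\,\omega(t)/t,\label{coef}\\
|Ef|\le C[\phi]_\omega\frac{\omega(t)}t\big(|f|+t|\nabla f|\big).\label{Ebound}
\end{gather}
\item[(ii)] $U$ maps $\dom D_\Sigma$ onto the set of pairs $(f^+,f^-)$ of boundedly supported $H^1(\R^3_+)$ functions with equal traces. The operators $P_\pm$ are bounded from $H^1$ to $L^2$.
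\item[(iii)] If $f$ and $tP_\pm f$ are in $L^2$, then $\|f\|_*\le C(\|f\|+\|tP_\pm f\|)$, with an absolute constant $C$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The Jacobian matrix of $\Theta_\pm$ is an affine function of $(p,q)$. If $\ell_\pm^k$ are the rows of its inverse, then
\[
a_k^+=-i\sigma\cdot\ell_+^k,\qquad a_k^-=i(\sigma\cdot\mathbf n)(\sigma\cdot\ell_-^k)(\sigma\cdot\mathbf n).
\]
The terms $a_0^\pm$ come from differentiating $j_\pm$ and $\mathbf n$. At $q=0$ the columns of the Jacobian matrix are $(1,0,p_1)$, $(0,1,p_2)$ and $\pm(-p,1)$. Then $\ell_+^k=\ell_-^k$ is orthogonal to $\mathbf n$ for $k=1,2$, while $\ell_+^3=-\ell_-^3$ is parallel to $\mathbf n$. This gives $a_k^+(p,0)=a_k^-(p,0)$. The estimates follow from \eqref{pq}.

(ii) By \eqref{R}, $\omega(t)/t\le C(1+t^{\theta-1})$, and $t^{\theta-1}\in L^2(0,1)$. Since $H^1(\R^3_+)\subset L^\infty_tL^2_y$, multiplication by $\omega(t)/t$ maps $H^1$ into $L^2$. Hence $P_\pm$ is bounded from $H^1$ to $L^2$, and smooth functions of $(p,q)$ are multipliers of $H^1$. At $t=0$ we have $q=0$, $j_+=j_-$ and $\mathbf n=-N$. So \eqref{TCm} means that the traces agree.

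(iii) Apply $\|\nabla(\chi X)\|=\|D(\chi X)\|$ to a Whitney partition of unity of $\Omega_\pm$ and sum. This gives $\|d\,\nabla X\|\le C(\|X\|+\|d\,DX\|)$ in $\Omega_\pm$. Now use $t|\nabla(p,q)|\le C$.
\end{proof}

\section{Self-adjointness of $\Hk$}\label{s3}

\begin{theorem}\label{t1}
Let $\omega$ be a modulus.
\begin{itemize}
\item[(i)] If $\omega$ satisfies \eqref{O} and \eqref{R}, then $\Hk$ is essentially self-adjoint for every surface of class $C^{1,\omega}$, bounded or not.
\item[(ii)] If $\omega$ does not satisfy \eqref{O}, there is a surface of class $C^{1,\omega}$ for which both deficiency indices of $\Hk$ are infinite, for every critical $\kappa$. It can be chosen compact or a locally deformed plane, of class $C^{1,7/8}$, and smooth off a line segment.
\end{itemize}
\end{theorem}

\begin{corollary}
Assume that $\lim_{r\to0}\omega(2r)/\omega(r)$ exists. Then $\Hk$ is essentially self-adjoint for all $C^{1,\omega}$ surfaces if and only if \eqref{O} holds. For $\omega(r)=r\log^\gamma(1/r)$ near $0$, with $\gamma\ge0$, this means $\gamma\le1$.
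\end{corollary}

\begin{proof}
Condition \eqref{O} is equivalent to $\sum2^{-j}/\omega(2^{-j})=\infty$. By the ratio test it forces the limit to be $2$, and this implies \eqref{R}.
\end{proof}

We begin with a reduction. For $\chi\in C_c^\infty(\R^3)$, multiplication by $\chi$ preserves $\dom D_\Sigma$ and $\dom D_\Sigma^*$, and the commutator with $D$ is $-i\sigma\cdot\nabla\chi$. So $\chi(\cdot/L)X\to X$ in the graph norm as $L\to\infty$, if $\chi=1$ near $0$. Elements of $\dom D_\Sigma^*$ with compact support disjoint from $\Sigma$ lie in $H^1(\R^3)^2$. By a partition of unity, the approximation of elements of $\dom D_\Sigma^*$ by elements of $\dom D_\Sigma$ thus reduces to the following situation:
\begin{equation}\label{sit}
\Sigma\text{ is a graph as in Subsection \ref{sfold}, and $X\in\dom D_\Sigma^*$ has bounded support.}
\end{equation}
We then put $(f^+,f^-)=UX$ and $g=f^+-f^-$. We have $P_\pm f^\pm\in L^2$, and $\|f^\pm\|_*<\infty$ by Lemma \ref{lfold}(iii).

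Since $\theta>1/2$, Hardy's inequality shows that
\[
\mathcal KF(t)=t^{\theta-1}\int_t^\infty r^{-\theta}F(r)\,dr\qquad\text{and}\qquad\mathcal K^*F(t)=t^{-\theta}\int_0^tr^{\theta-1}F(r)\,dr
\]
are bounded in $L^2(0,\infty)$. We let them act in the variable $t$.

\begin{lemma}\label{lweak}
Assume \eqref{R} and \eqref{sit}. Let $Q$ be $U_+^{-1}g$, extended by zero to $\R^3$. Then $DQ$ is the zero extension of the integrable function $U_+^{-1}P_+g$, and
\[
G:=\frac{|g|+t|\nabla g|}{\omega(t)}\in L^2(\R^3_+).
\]
\end{lemma}

\begin{proof}
We have $P_+g=P_+f^+-P_-f^--Ef^-$. By \eqref{Ebound}, $(t/\omega(t))P_+g\in L^2$. Since $\omega(t)/t$ is locally square integrable, $Ef^-$ and $P_+g$ are integrable.

Let $Y\in C_c^\infty(\R^3)^2$ and $h=U_+Y$. Then $h$ is bounded and $U^{-1}(h,h)\in\dom D_\Sigma$. Therefore
\[
\langle P_+f^+-P_-f^-,h\rangle=\langle f^+,P_+h\rangle-\langle f^-,P_-h\rangle=\langle g,P_+h\rangle+\langle f^-,Eh\rangle .
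\]
Moreover $\langle f^-,Eh\rangle=\langle Ef^-,h\rangle$. To see this, insert a cut-off $\chi(t/s)$ vanishing near $t=0$ and equal to $1$ for $t\geq s$. The error is at most $C\int_{t<s}t^{-1}\omega(t)|f^-||h|$, which tends to $0$ with $s$. Thus $\langle g,P_+h\rangle=\langle P_+g,h\rangle$, which is the first claim.

The weight $W_0(t)=(t/\omega(|t|))^2$ is nondecreasing in $|t|$ and doubling. By \eqref{R}, the mean of $1/W_0$ over $(0,s)$ is at most $C/W_0(s)$. So $W_0$ is a Muckenhoupt $A_2$ weight on $\R$, and $W=W_0(d)$ is an $A_2$ weight on $\R^3$. The maximal operator and the Riesz transforms are therefore bounded in $L^2(W\,dx)$ \cite{CF}. We know that $DQ\in L^2(W\,dx)$. Applying $\partial_k=\partial_kD(-\Delta)^{-1}D$ to mollifications of $Q$, we get $\nabla Q\in L^2(W\,dx)$.

In particular $Q\in W^{1,1}(\R^3)$, and $Q=0$ in $\Omega_-$. Integrating on vertical lines and using \eqref{R}, we find, in the variable $d$,
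\[
\frac{|Q|}{\omega(d)}\le\frac1{\omega(d)}\int_0^d|\nabla Q|\le C\mathcal K^*\big(W^{1/2}|\nabla Q|\big)\in L^2 .
\]
Thus $(|Q|+d|\nabla Q|)/\omega(d)\in L^2$, which gives $G\in L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(i)]
By Lemma \ref{lred}, it suffices to show that $X\in\dom\overline{D_\Sigma}$ in the situation \eqref{sit}. By \eqref{O} there are $0<s_n'<s_n\to0$ and $c_n\to0$ such that
\[
\rho_n(s):=\frac{c_n}{\omega(s)}\mathbf 1_{[s_n',s_n]}(s)
\]
has integral $1$. Put $S_nf(y,t)=\int f(y,t+s)\rho_n(s)\,ds$. Then $S_n\to I$ strongly in $L^2$, and $S_nf^\pm\in H^1(\R^3_+)$ because $s_n'>0$.

\emph{Step 1: the commutator.} We omit $y$ and the signs $\pm$. By \eqref{coef} and \eqref{R}, for $k\ge1$,
\[
|a_k(t+s)-a_k(t)|\le C\int_0^s\frac{\omega(r)}r\,dr\le C\omega(s).
\]
Treating $s\le t$ and $s\ge t$ separately, we also get
\[
|a_0(t+s)-a_0(t)|\le C\frac{\omega(t)}t\min\Big\{1,\frac st\Big\}\le C\omega(s)\,t^{\theta-1}(t+s)^{-\theta}.
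\]
The factor $\omega(s)$ cancels the denominator of $\rho_n$. Since $1/r\le t^{\theta-1}r^{-\theta}$ for $r\ge t$, it follows that
\[
|PS_nf-S_nPf|\le Cc_n\,\mathcal K\big(|f|+t|\nabla f|\big).
\]
Hence $P_\pm S_nf^\pm\to P_\pm f^\pm$ in $L^2$.

\emph{Step 2: the traces.} Define
\[
h_n(y,t)=\int\max\{1-t/s,0\}\,g(y,t+s)\,\rho_n(s)\,ds .
\]
This function is in $H^1$, vanishes for $t\ge s_n$, and has the same trace as $S_ng$. Only $s\ge t$ contributes, and there $s\asymp t+s$. Therefore
\[
|\nabla h_n(y,t)|\le Cc_n\int_t^\infty G(y,r)\frac{dr}r\le Cc_n\,\mathcal KG(y,t).
\]
By Lemma \ref{lweak}, $h_n\to0$ in $H^1$. By Lemma \ref{lfold}(ii), the functions $U^{-1}(S_nf^+-h_n,S_nf^-)$ belong to $\dom D_\Sigma$ and converge to $X$ in the graph norm.
\end{proof}

\subsection{The definition by layer potentials}
Let $\Sigma$ be compact or a locally deformed plane, of class $C^{1,\theta}$ with $\theta>1/2$. For $g\in L^2(\Sigma)^4$ put $\Phi[g]=\mathcal H^{-1}(g\delta_\Sigma)$. We recall the following facts, which hold on Lipschitz surfaces (\cite[Lemma 3.3, Remark 3.14]{AMV}, \cite[Lemma 2.1, Remark 2.1]{B1}). The function $\Phi[g]$ is in $L^2(\R^3)^4$, and its nontangential limits from $\Omega_\pm$ are $C_\Sigma g\mp\frac i2(\alpha\cdot N)g$, where $C_\Sigma$ is bounded and self-adjoint in $L^2(\Sigma)^4$. The operator of \cite{AMV,B1} is
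\[
\widehat{\mathcal H}_\kappa(u+\Phi[g])=\mathcal Hu,\qquad u\in H^1(\R^3)^4,\quad g\in L^2(\Sigma)^4,\quad u|_\Sigma=-(V^{-1}+C_\Sigma)g .
\]
It is symmetric, because $\langle\mathcal Hu,\Phi[g]\rangle=\langle u,g\rangle_{L^2(\Sigma)}$ and $V^{-1}+C_\Sigma$ is self-adjoint.

\begin{proposition}\label{pAMV}
We have $\Hk\subset\widehat{\mathcal H}_\kappa\subset\overline{\Hk}$. Hence both parts of Theorem \ref{t1} apply to $\widehat{\mathcal H}_\kappa$.
\end{proposition}

\begin{proof}
Let $\varphi\in\dom\Hk$ and $g=i(\alpha\cdot N)(\varphi_+-\varphi_-)$. Then $\mathcal H\varphi=\Hk\varphi+g\delta_\Sigma$, so $\varphi=u+\Phi[g]$ with $u\in H^1$. Condition \eqref{TC} becomes $g+V(u+C_\Sigma g)=0$. Thus $\Hk\subset\widehat{\mathcal H}_\kappa$, and by symmetry $\widehat{\mathcal H}_\kappa\subset\Hk^*$.

We have $|\nabla\Phi[g](x)|\le C\int_\Sigma|x-x'|^{-3}|g(x')|\,dS(x')$. By Schur's test, in a chart, the $L^2$ norm of $\nabla\Phi[g]$ on the parallel graph at height $d$ is $O(1/d)$. As $\theta>1/2$, the function $d^\theta\nabla\Phi[g]$ is locally square integrable up to $\Sigma$. So it suffices to show that $X\in\dom\overline{D_\Sigma}$ when \eqref{sit} holds, $\omega(r)=r^\theta$ for $r\le1$, and $d^\theta\nabla X\in L^2$.

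In this case $t^\theta\nabla f^\pm\in L^2$. For $f$ supported in a fixed bounded set, $t^{\theta-1}|f|\le\mathcal K(t^\theta|\nabla f|)$, and hence $\|Ef\|\le C\|t^\theta\nabla f\|$. Thus $P_+g\in L^2$, where now $g=f^+-f^-$. Lemma \ref{lweak} gives $Q\in H^1(\R^3)^2$, that is, $g\in H^1_0$. For $s>0$ put $f_s=U_+[X_+(\cdot+se_3)]\in H^1$. As $s\to0$, the functions $f_s$, $P_+f_s$ and $t^\theta\nabla f_s$ converge in $L^2$ to $f^+$, $P_+f^+$ and $t^\theta\nabla f^+$. Hence $Ef_s\to Ef^+$, and $U^{-1}(f_s,f_s-g)\in\dom D_\Sigma$ converges to $X$ in the graph norm.
\end{proof}

\subsection{Failure of self-adjointness}

\begin{proof}[Proof of Theorem \ref{t1}(ii)]
\emph{Step 1: a holomorphic function.} On the sector $|\arg w|<2\pi$ of the Riemann surface of the logarithm, set
\[
b(w)=\sum_{j\ge0}\frac{2^{-j}}{\omega(2^{-j})}\,\frac1{(2^jw)^{1/8}+(2^jw)^{-1/8}} .
\]
The coefficients are summable because \eqref{O} fails. Each term has argument at most $|\arg w|/8$ in absolute value, and its modulus is comparable to its value at any $r\asymp|w|$. Hence $b$ is holomorphic, $|\arg b(w)|\le|\arg w|/8$, and $|b(w)|\asymp b(r)$ for $r\asymp|w|$. Integrating term by term, and keeping a single term, we get
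\begin{equation}\label{bprop}
\int_0^1b(r)\frac{dr}r<\infty,\qquad\frac r{b(r)}\le C\min\{\omega(r),r^{7/8}\}\quad(r\le1).
\end{equation}
Put $F(w)=\sqrt{b(w)}/w$ and $\Psi(w)=\int_1^wF^2$. Both are real on the positive axis. Cauchy's estimates give $|(\log\Psi')^{(k)}(w)|\le C|w|^{-k}$ for $k=1,2$ and $|\arg w|\le1$.

\emph{Step 2: the surface.} For $s>0$ and $0\le u\le s/4$ we have $|\arg\Psi'(s+iu)|<\pi/3$, so
\[
\partial_u\im\Psi(s+iu)=\operatorname{Re}\Psi'(s+iu)\asymp b(s)/s^2 .
\]
Since $b(s)/s\to\infty$ as $s\to0$, for small $s$ the equation
\[
\im\Psi(s+i\phi(s))=1
\]
has a unique solution $\phi(s)\in(0,s/4)$. It is smooth in $s$, and $\phi(s)\asymp s^2/b(s)$. Differentiating the equation gives
\begin{equation}\label{tangent}
F(s+i\phi(s))^2\,(1+i\phi'(s))>0,
\end{equation}
that is, $\arctan\phi'=-\im\log\Psi'(s+i\phi)$. As $\log\Psi'$ and its derivative are real on the positive axis, we obtain $|\phi'|\le C\phi/s$ and then $|\phi''|\le C\phi/s^2$. By \eqref{bprop},
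\[
\phi(s)/s+|\phi'(s)|+s|\phi''(s)|\le C\min\{\omega(s),s^{7/8}\}.
\]
Put $\phi=0$ for $s\le0$. Then $\phi$ is of class $C^{1,\omega}$ and $C^{1,7/8}$ near $0$. Indeed, to bound $\phi'(s+h)-\phi'(s)$, use $\phi''$ if $0<h\le s$ and $\phi'$ otherwise.

Cutting off the function $\phi(x_1)$ in the variables $(x_1,x_3)$, we can insert its graph into a plane, or into a flat part of a smooth compact surface. We obtain a surface with the stated regularity such that $\Omega_+=\{x_2>\phi(x_1)\}$ near the origin.

\emph{Step 3: a singular solution.} Let $w=x_1+ix_2$, and define near the origin
\[
X_+=\big(F(w),\overline{F(w)}\big)^{\top},\qquad X_-=\big(\overline{F(\bar w)},-F(\bar w)\big)^{\top},
\]
where $\arg w\in(0,\pi)$ in $\Omega_+$ and $\arg\bar w\in(-1/4,\pi)$ in $\Omega_-$. The first components are holomorphic and the second antiholomorphic, so $DX_\pm=0$. By \eqref{bprop}, $X$ is square integrable near the origin. With $\vartheta=\arctan\phi'$,
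\[
i\sigma\cdot N=\begin{pmatrix}0&-e^{-i\vartheta}\\e^{i\vartheta}&0\end{pmatrix}.
\]
So \eqref{TCm} reads $e^{i\vartheta}F(w)=F(\bar w)$. For $x_1<0$ this holds because $\vartheta=0$ and both arguments equal $\pi$. For $x_1>0$ it follows from \eqref{tangent}, since $F(\bar w)=\overline{F(w)}$.

Let $\chi=\chi_1(|w|)\chi_2(x_3)$ be a real cut-off with small support, with $\chi_1=1$ near $0$ and $\chi_2\not\equiv0$. We claim that $\chi X\in\dom D_\Sigma^*$. Green's formula gives $\langle\chi X,DY\rangle=\langle D(\chi X),Y\rangle$ for those $Y\in\dom D_\Sigma$ which vanish near the axis $\{w=0\}$. Such $Y$ are dense in $\dom D_\Sigma$ for the $H^1$ norm. Indeed, $|Y_+|=|Y_-|$ on $\Sigma$, so the truncation $Y\min\{1,k/|Y|\}$ preserves \eqref{TCm}; and a bounded $Y$ can be cut off near the axis, because a point has zero capacity in $\R^2$. This proves the claim.

\emph{Step 4: the boundary form.} Let $\mathbf j=X^*\sigma X$. By \eqref{TCm}, $\mathbf j\cdot N$ is continuous across $\Sigma$. Also $j_1+ij_2$ equals $2\overline{\Psi'(w)}$ in $\Omega_+$ and $-2\Psi'(\bar w)$ in $\Omega_-$. Let $w_r$ be the point of the curve with $|w_r|=r$ and $x_1>0$. The outward flux of $\mathbf j$ through the circle $|w|=r$ is
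\[
2\im\big(\Psi(re^{i\pi})-\Psi(w_r)\big)-2\im\big(\Psi(re^{i\pi})-\Psi(\bar w_r)\big)=-4\im\Psi(w_r)=-4 .
\]
Integrate $\dv(\chi^2\mathbf j)=-2\im\big((\chi X)^*D(\chi X)\big)$ over $|w|>r$ and let $r\to0$. This gives
\[
\im\langle\chi X,D_\Sigma^*(\chi X)\rangle=-2\int\chi_2^2<0 .
\]
There are infinitely many $\chi_2$ with disjoint supports, so Lemma \ref{lred}(ii) applies.
\end{proof}

\begin{remark}
For the operator of Definition \ref{def}, Theorem \ref{t1}(i) becomes false if \eqref{R} is assumed only with some $\theta\in(0,1/2)$. Take $\ell_n$ rapidly increasing and
\[
\phi(y)=\sum_n\ell_n^{-3/2}\sin(\ell_ny_1),\qquad\omega(r)=\sum_n\ell_n^{-1/2}\min\{\ell_nr,(\ell_nr)^\theta\}\quad(r\le1).
\]
The graph of $\phi$ is of class $C^{1,\omega}$, and $\omega(r)/r^\theta$ is nondecreasing. The bounds $\omega(r)\le2\ell_n^{1/2}r+2\ell_{n+1}^{\theta-1/2}$ give \eqref{O} if $\ell_n$ grows fast enough. The traces of $X\in\dom D_\Sigma$ are in $H^{1/2}(\R^2)$, so their differences with step $h=\pi/\ell_n$ in $y_1$ are $o(h^{1/2})$ in $L^2$. The corresponding difference of $\partial_1\phi$ is $\ell_n^{-1/2}(-2\cos(\ell_ny_1)+o(1))$. Hence \eqref{TCm} forces $\|\cos(\ell_ny_1)X_-\|_{L^2(\R^2)}\to0$, and both traces vanish. So $\overline{D_\Sigma}$ is the minimal operator, which is not self-adjoint.
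\end{remark}

\section{Spectral properties}\label{s4}

From now on $\Sigma$ is of class $C^{1,1}$, so $\omega(r)=r$ and $\overline{\Hk}$ is self-adjoint.

\begin{definition}
The surface $\Sigma$ is \emph{flat at infinity} if for all $L,\delta>0$ the following holds at every $x_0\in\Sigma$ with $|x_0|$ large enough. In suitable Cartesian coordinates, $\Omega_+$ coincides in the ball $B(x_0,L)$ with the epigraph of a function $\phi$ on $\R^2$ such that $\|\nabla\phi\|_\infty+\|\nabla^2\phi\|_\infty\le\delta$.
\end{definition}

Examples are compact surfaces, locally deformed planes, and Lipschitz graphs whose Hessian tends to $0$ at infinity.

For a chart $\phi$, $a\in\R^2$ and $h>0$, put
\[
\phi_{a,h}(y)=h^{-2}\big(\phi(a+hy)-\phi(a)-h\nabla\phi(a)\cdot y\big).
\]
A \emph{blow-up} of $\Sigma$ is a locally uniform limit $\psi$ of $\phi_{a_n,h_n}$, in some chart, with $a_n\to0$ and $h_n\to0$. It satisfies $\|\nabla^2\psi\|_\infty\le\|\nabla^2\phi\|_\infty$. By the Arzel\`a--Ascoli theorem, every such sequence has a convergent subsequence.

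For a function $\psi$ with bounded Hessian, form $p$ and $v$ as in Subsection \ref{sfold}, with $\psi$ in place of $\phi$, and set
\[
K_\psi=2v\cdot\nabla+\dv v+(\sigma_1p_1+\sigma_2p_2)\sigma_3,\qquad E_\psi=[K_\psi,D].
\]
Let $\Pi$ be the orthogonal projection onto the Bergman space $\mathcal B=\{F\in L^2(\R^3_+)^2:DF=0\}$. We shall see that
\[
T_\psi:=\tfrac12\Pi E_\psi|_{\mathcal B}
\]
is bounded and self-adjoint. Let $\mathcal S(\Sigma)$ be the closure of the union of the sets $\Sp(T_\psi)\cup\Sp(-T_\psi)$ over all blow-ups $\psi$ of $\Sigma$.

\begin{theorem}\label{t2}
Let $\Sigma$ be of class $C^{1,1}$ and flat at infinity. Then
\begin{equation}\label{general}
\Spe(\overline{\Hk})=(-\infty,-m]\cup\Big(-\frac{m\mu}\epsilon+\frac{\sqrt{4+\eta^2}}{|\epsilon|}\,\mathcal S(\Sigma)\Big)\cup[m,+\infty).
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] $\mathcal S(\Sigma)\supset[-A_\Sigma/4,A_\Sigma/4]$.
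\item[(ii)] If $\Sigma$ is of class $C^2$, equality holds in (i), and hence \eqref{interval} holds.
\item[(iii)] For every $m>0$ and every critical $\kappa$, there are compact $C^{1,1}$ surfaces, and locally deformed planes of class $C^{1,1}$, for which $\Spe(\overline{\Hk})$ is strictly larger than the right-hand side of \eqref{interval}.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cQ}
Under the hypotheses of Theorem \ref{t2}, formula \eqref{point} holds if and only if every component of $\Sigma$ is a plane or a sphere.
\end{corollary}

\begin{proof}
Since $|m\mu/\epsilon|<m$, formula \eqref{point} and part (i) force $A_\Sigma=0$. Then, in a chart, $\partial_iN_j=k\delta_{ij}$ almost everywhere for $i,j\in\{1,2\}$ and some function $k$. So $N_j$ depends only on $y_j$, the function $k$ is constant, and $N-kx$ is constant. Thus $\Sigma$ is locally a plane or a sphere. The converse follows from (ii).
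\end{proof}

\begin{remark}
Corollary \ref{cQ} contradicts \cite[Theorem 4.2]{B1} when the deformation of the plane is nontrivial. Part (c) of the proof given there uses that, for the plane, $0$ is in the essential spectrum of an auxiliary operator $G^a_0$ only if $a=\pm m\mu/\epsilon$. But $G_0^a$ is a Fourier multiplier of order $-1$, so $0$ is in its essential spectrum for every $a$.
\end{remark}

\subsection{The operators $T_\psi$}
Let $\mathcal W=\{f:\|f\|_*<\infty\}$. The space $C_c^\infty(\R^3_+)^2$ is dense in $\mathcal W$, as one sees with the cut-offs $\chi(t/s)$ and $\chi(x/L)$. For $a\in\R^2$ and $h>0$ let
\[
\mathcal V_{a,h}F(x)=h^{-3/2}F\big((x-(a,0))/h\big).
\]
This operator preserves $\|\cdot\|$, $\|\cdot\|_*$ and $\mathcal B$.

\begin{lemma}\label{lT}
The following hold.
\begin{itemize}
\item[(i)] $|E_\psi f|\le C\|\nabla^2\psi\|_\infty(|f|+t|\nabla f|)$, and $E_\psi$ is symmetric on $\mathcal W$. In a chart $\phi$ we have $\mathcal V_{a,h}^{-1}E_\phi\mathcal V_{a,h}=E_{\phi_{a,h}}$. Moreover $E$ is symmetric on $\mathcal W$ and, with $\varrho=\min\{|x|,1\}$,
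\begin{equation}\label{lin}
|(P_\pm-D)f|\le C(|f|+\varrho|\nabla f|),\qquad|(E-E_\phi)f|\le C\varrho\,(|f|+t|\nabla f|).
\end{equation}
\item[(ii)] $\|F\|_*\le C\|F\|$ on $\mathcal B$, and $\|f-\Pi f\|_*\le C\|tDf\|$ on $\mathcal W$. In particular, $T_\psi$ is bounded and self-adjoint.
\item[(iii)] If $\psi(y)=\frac12y\cdot\mathsf By$, with $\mathsf B$ symmetric with eigenvalues $k_1,k_2$, then $\Sp(T_\psi)=\frac14|k_1-k_2|\cdot[-1,1]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We show that $E_\phi$ is the part of $E$ which is linear in $\phi$. Put $L=v\cdot\nabla+\frac12\dv v$. To first order in $\phi$, we have $U_+=1+L$. With $X^\flat(y,t)=-i\sigma_3X(y,-t)$, we have $(DX)^\flat=-DX^\flat$ and
\[
U_-X=(\sigma\cdot\mathbf n)\sigma_3\,j_-\,X^\flat(x-v(x)).
\]
To first order this is $(1-L-(\sigma_1p_1+\sigma_2p_2)\sigma_3)X^\flat$. So the linear part of $P_+-P_-$ is $[K_\phi,D]$.

By Lemma \ref{lfold}(i), it follows that $E_\psi$ is a formally symmetric first order operator. Its leading coefficients are linear in $q$, and its zero order coefficient is linear in $\nabla(p,q)$. This gives the bound on $E_\psi$. Symmetry of $E_\psi$ and $E$ on $\mathcal W$ follows by density. Also $E_\psi=0$ for affine $\psi$, and the scaling identity follows from the definition. In a chart, $|p|+|q|\le C\varrho$, $|q|\le Ct$ and $|\nabla(p,q)|\le C$. Taylor's formula now gives \eqref{lin}.

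(ii) The first bound is Lemma \ref{lfold}(iii) with $\phi=0$. The functions $DY$, with $Y\in C_c^\infty(\R^3_+)^2$, are dense in $\mathcal B^\perp$. By Hardy's inequality,
\[
|\langle f,DY\rangle|\le\|tDf\|\,\|Y/t\|\le2\|tDf\|\,\|DY\|.
\]
So $\|f-\Pi f\|\le2\|tDf\|$, and Lemma \ref{lfold}(iii) gives the second bound.

(iii) The moment conditions on $\zeta$ give $\tilde\psi=\psi$, $p=\mathsf By$ and $v=(-t\mathsf By,\psi)$. Write $\sigma\cdot p=\sigma_1p_1+\sigma_2p_2$. Then
\begin{align*}
[\sigma\cdot\nabla,\,2v\cdot\nabla+\dv v]&=-2t\,\sigma\cdot\mathsf B\nabla_y+2(\sigma\cdot p)\partial_t-2\sigma_3\,p\cdot\nabla_y-\sigma_3\operatorname{tr}\mathsf B,\\
[\sigma\cdot\nabla,\,(\sigma\cdot p)\sigma_3]&=-2(\sigma\cdot p)\partial_t+2\sigma_3\,p\cdot\nabla_y+\sigma_3\operatorname{tr}\mathsf B .
\end{align*}
Hence $E_\psi=-2it\,\sigma\cdot\mathsf B\nabla_y$.

Take the Fourier transform in $y$, and put $\hat\xi=\xi/|\xi|$ and $\hat\xi^\perp=(-\hat\xi_2,\hat\xi_1)$. Elements of $\mathcal B$ become $e^{-t|\xi|}u(\xi)$, where $u(\xi)$ lies on the line $(\sigma\cdot\hat\xi^\perp)u=-u$. On this line $u^*(\sigma\cdot\mathsf B\xi)u=-(\mathsf B\xi\cdot\hat\xi^\perp)|u|^2$. The mean of $t$ for the weight $e^{-2t|\xi|}$ is $1/(2|\xi|)$. So $T_\psi$ is unitarily equivalent to multiplication by
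\begin{equation}\label{symbol}
-\tfrac12\,\mathsf B\hat\xi\cdot\hat\xi^\perp,
\end{equation}
whose range is the stated interval.
\end{proof}

\subsection{The spectrum created near a point of the shell}
Fix $M,\lambda\in\R$ and a chart $\phi$. From now on functions are $\C^4$-valued, unless stated otherwise, and $\mathcal B$, $\Pi$, $T_\psi$ are understood accordingly. Thus $\gamma_5T_\psi$ is the direct sum of the original $T_\psi$ and its negative.

For $Z\in\dom\DM$ supported where the chart is valid, put
\[
(f^+,f^-)=UZ,\qquad g=f^+-f^-\in H^1_0,\qquad(R^+,R^-)=U(\DM-\lambda)Z .
\]
Then $R^\pm=(\pm\gamma_5P_\pm\pm M\beta-\lambda)f^\pm$. Adding the two equations gives
\begin{equation}\label{star}
\gamma_5(P_+g+Ef^-)-2\lambda f^-=R^++R^-+(\lambda-M\beta)g .
\end{equation}
We have $\|g\|_{H^1}\le C(\|g\|+\|P_+g\|)$, because $U_+^{-1}g\in H^1_0(\Omega_+)$. With Lemma \ref{lfold} this yields
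\begin{equation}\label{apriori}
\|f^\pm\|_*+\|P_\pm f^\pm\|+\|g\|_{H^1}\le C(\|Z\|+\|\DM Z\|).
\end{equation}
Below, $\chi$ is a cut-off supported where the chart is valid and equal to $1$ near its centre.

\begin{proposition}\label{plow}
$\mathcal S(\Sigma)\subset\Spe(\overline{\DM})$ for every $M\in\R$.
\end{proposition}

\begin{proof}
Let $\psi=\lim\phi_{a_n,h_n}$ be a blow-up, $\mathcal V_n=\mathcal V_{a_n,h_n}$, and $\lambda\in\R\setminus\Spe(\overline{\DM})$. It suffices to show that the self-adjoint operator $\gamma_5T_\psi-\lambda$ is onto.

Let $F\in\mathcal B$. The functions $Y_n=\chi U^{-1}(\mathcal V_nF,\mathcal V_nF)$ tend weakly to $0$, and $\overline{\DM}-\lambda$ is Fredholm. So there is a bounded sequence $Z_n\in\dom\DM$ with $(\DM-\lambda)Z_n-Y_n\to0$. Define $f_n^\pm$, $g_n$, $R_n^\pm$ from $\chi Z_n$. They satisfy \eqref{apriori} uniformly. The sequences $R_n^\pm$ are bounded, and $R_n^\pm-\mathcal V_nF\to0$ in $L^2$ near the origin. Hence $\mathcal V_n^{-1}R_n^\pm\rightharpoonup F$.

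Passing to a subsequence, $\mathcal V_n^{-1}f_n^-\rightharpoonup f$. By \eqref{lin}, $h_n\mathcal V_n^{-1}P_-\mathcal V_n\to D$ on test functions. Since $P_-f_n^-$ is bounded, $f\in\mathcal B$.

Now pair \eqref{star} with $\mathcal V_nG$, where $G\in\mathcal B$. We have $\langle\mathcal V_nG,\gamma_5Dg_n\rangle=0$, because $g_n\in H^1_0$. By \eqref{lin} and Hardy's inequality,
\[
|(P_+-D)g_n|+|g_n|\le\varrho\,u_n,
\]
with $u_n$ bounded in $L^2$, while $\|\varrho\,\mathcal V_nG\|\to0$. So all terms containing $g_n$ vanish in the limit. The coefficients of $E_{\phi_{a_n,h_n}}$ converge pointwise to those of $E_\psi$. Hence $\mathcal V_n^{-1}E\mathcal V_nG\to E_\psi G$ in $L^2$, by Lemma \ref{lT}(i) and dominated convergence. Using the symmetry of $E$, we obtain
\[
\langle E_\psi G,\gamma_5f\rangle-2\lambda\langle G,f\rangle=2\langle G,F\rangle\qquad\text{for all }G\in\mathcal B .
\]
This means $(\gamma_5T_\psi-\lambda)f=F$.
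\end{proof}

\begin{proposition}\label{pup}
Let $\lambda\in\R\setminus\mathcal S(\Sigma)$. If $Z_n\in\dom\DM$, $Z_n\rightharpoonup0$ and $(\DM-\lambda)Z_n\to0$, then $Z_n\to0$ in $L^2_{\mathrm{loc}}(\R^3)$.
\end{proposition}

\begin{proof}
Away from $\Sigma$ this follows from interior regularity and Rellich's theorem. Fix a chart $\phi$. For $f\in\mathcal W$ and $g\in H^1_0$ put
\[
\mathcal N_\psi(f,g)=\|\gamma_5(Dg+E_\psi f)-2\lambda f\|+\|tDf\| .
\]

\emph{Step 1: blow-ups.} Let $\psi$ be a blow-up in this chart. We have $\Pi Dg=0$ and $\|(\gamma_5T_\psi-\lambda)\Pi f\|\ge\operatorname{dist}(\lambda,\mathcal S(\Sigma))\|\Pi f\|$. Lemma \ref{lT}(ii) then gives
\[
\|f\|_*\le C_0\,\mathcal N_\psi(f,g),
\]
with $C_0$ independent of $\psi$.

Let $\mathcal Q\subset\R^3_+$ be compact. If $|a|$ and $h$ are small, then by compactness $\phi_{a,h}$ is close to some blow-up $\psi$. The coefficients of $E_{\phi_{a,h}}$ and $E_\psi$ are then uniformly close on $\mathcal Q$. Rescaling by $(f,g)\mapsto(\mathcal V_{a,h}f,h\mathcal V_{a,h}g)$, we conclude that
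\begin{equation}\label{box}
\|f\|_*\le2C_0\,\mathcal N_\phi(f,g)\quad\text{if }\operatorname{supp}f\subset(a,0)+h\mathcal Q\text{ and $|a|,h$ are small enough.}
\end{equation}

\emph{Step 2: patching.} Take a real $\chi_0\in C_c^\infty(-1,1)$ with $\sum_{k\in\mathbb Z}\chi_0(s-k)^2=1$. For $\delta\in(0,1)$ put $h_k=e^{(k+1)/\delta}$ and
\[
\chi_{k,l}(y,t)=\chi_0(\delta\log t-k)\,\chi_0(\delta y_1/h_k-l_1)\,\chi_0(\delta y_2/h_k-l_2),\qquad k\in\mathbb Z,\ l\in\mathbb Z^2 .
\]
Then $\sum\chi_{k,l}^2=1$ and $\sum t^2|\nabla\chi_{k,l}|^2\le C\delta^2$. The support of $\chi_{k,l}$ lies in
\[
(h_kl/\delta,0)+h_k\mathcal Q,\qquad\mathcal Q=[-1/\delta,1/\delta]^2\times[e^{-2/\delta},1].
\]
Let $f$ and $g$ be supported in $\{|x|<r\}$, with $r$ small depending on $\delta$. Then \eqref{box} applies to each pair $(\chi_{k,l}f,\chi_{k,l}g)$. Summing the squares gives
\[
\|f\|_*\le C\mathcal N_\phi(f,g)+C\delta\big(\|f\|+\|g/t\|\big),
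\]
with $C$ independent of $\delta$. Also
\[
\tfrac12\|g/t\|\le\|\nabla g\|=\|Dg\|\le\mathcal N_\phi(f,g)+C\|f\|_* .
\]
Fixing $\delta$ small, we get $\|f\|_*+\|\nabla g\|\le C\mathcal N_\phi(f,g)$. By \eqref{lin}, replacing $D$ by $P_\pm$ and $E_\phi$ by $E$ produces errors of size $Cr(\|f\|_*+\|\nabla g\|)$. So, for $r$ small enough,
\begin{equation}\label{coercive}
\|f\|_*+\|\nabla g\|\le C\big(\|\gamma_5(P_+g+Ef)-2\lambda f\|+\|tP_-f\|\big).
\end{equation}

\emph{Step 3: conclusion.} Define $f_n^\pm$, $g_n$, $R_n^\pm$ from $\chi Z_n$. If $r$ is small, $R_n^\pm\to0$ in $L^2(\{|x|<r\})$. By \eqref{apriori} and Rellich's theorem, $g_n\to0$ and $tf_n^-\to0$ in $L^2$. Let $\chi_1$ be a cut-off supported in $\{|x|<r\}$ and equal to $1$ near $0$. Apply \eqref{coercive} to $(\chi_1f_n^-,\chi_1g_n)$. The commutators with $\chi_1$ are $O(|g_n|+t|f_n^-|)$. The remaining terms tend to $0$, by \eqref{star} and the equation for $R_n^-$. Hence $\chi_1f_n^\pm\to0$, that is, $Z_n\to0$ near the centre of the chart.
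\end{proof}

\subsection{The shell at infinity and the proof of the main result}

\begin{lemma}\label{linf}
Let $\Sigma$ be flat at infinity and $0<|\lambda|<M$. There is $c>0$ with the following property. For every $L\ge1$, we have $\|(\DM-\lambda)Z\|\ge c\|Z\|$ for all $Z\in\dom\DM$ supported in a ball of radius $L$ far enough from the origin.
\end{lemma}

\begin{proof}
If the ball does not meet $\Sigma$, then $\|\DM Z\|\ge M\|Z\|$. Otherwise we may assume that $\Sigma$ is a graph with $\|\nabla\phi\|_\infty+\|\nabla^2\phi\|_\infty\le\delta$, where $\delta$ is as small as we wish. Put $H=\gamma_5P_++M\beta$ and $e=f^++f^-$. Then
\[
Hg-\lambda e=R^++R^--\gamma_5Ef^-=:u_1,\qquad He-\lambda g=R^+-R^-+\gamma_5Ef^-=:u_2 .
\]
Since $g\in H^1_0$, we have $\|Hg\|\ge M\|g\|$ and $\langle Hg,e\rangle=\langle g,He\rangle$. Thus
\[
\|Hg\|^2=\lambda^2\|g\|^2+\lambda\langle g,u_2\rangle+\langle Hg,u_1\rangle,
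\]
and so $(1-\lambda^2/M^2)\|Hg\|\le\|u_1\|+\|u_2\|$. As $\lambda\ne0$, the first equation then bounds $e$ as well. We get
\[
\|Z\|\le C\big(\|(\DM-\lambda)Z\|+\|Ef^-\|\big),
\]
with $C$ depending only on $\lambda$ and $M$. By Lemma \ref{lfold}, $\|Ef^-\|\le C\delta L(\|Z\|+\|(\DM-\lambda)Z\|)$. It remains to choose $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
\emph{Parts (i) and (ii).} At almost every point of $\Sigma$ the normal is differentiable. In a chart at such a point, $\phi_{0,h}\to\frac12y\cdot\mathsf By$, and the eigenvalues of $\mathsf B$ are the principal curvatures, up to a common sign. Lemma \ref{lT}(iii) and the closedness of $\mathcal S(\Sigma)$ give (i). If $\Sigma$ is of class $C^2$, every blow-up has this form, and equality holds.

\emph{Formula \eqref{general}.} The set $\R^3\setminus\Sigma$ contains arbitrarily large balls. Plane waves cut off in these balls show that every $z$ with $|z|\ge m$ is in $\Spe(\overline{\Hk})$.

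Let $|z|<m$, and take $\lambda$ and $M$ from \eqref{boost}. If $\lambda\in\mathcal S(\Sigma)$, then $z\in\Spe(\overline{\Hk})$ by Proposition \ref{plow} and Lemma \ref{lred}.

Let now $\lambda\notin\mathcal S(\Sigma)$. Then $0<|\lambda|<M$, since $0\in\mathcal S(\Sigma)$ by (i). Suppose that $Z_n\in\dom\DM$ is a normalized singular sequence for $\lambda$. Take a lattice partition $\sum\chi_j^2=1$ of $\R^3$, with supports in balls of radius $L$ and $\sum|\nabla\chi_j|^2\le CL^{-2}$. Lemma \ref{linf} applies to $\chi_jZ_n$ for all but finitely many $j$. For the other $j$, Proposition \ref{pup} gives $\chi_jZ_n\to0$. Therefore
\[
c^2\le\limsup_n\sum_j\|(\DM-\lambda)\chi_jZ_n\|^2\le CL^{-2},
\]
which is false for large $L$. So $z\notin\Spe(\overline{\Hk})$. This proves \eqref{general}, and hence \eqref{interval} for $C^2$ surfaces.

\emph{Part (iii).} The idea is that a jump of the curvature can move the spectrum at first order while changing $|k_1-k_2|$ only at second order. Start from a compact $C^2$ surface, or a $C^2$ locally deformed plane, with $A:=A_\Sigma>0$. Take a chart $\phi$ at a point where $|k_1-k_2|=A$. Rotate the axes so that
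\[
\mathsf B:=\nabla^2\phi(0)=\begin{pmatrix}k&-A/2\\-A/2&k\end{pmatrix}.
\]
Let $\psi_1(y)=\max\{y_1,0\}^2$ and $0<\delta<1$. For small $r$, choose a logarithmic cut-off $0\le\chi\le1$, supported in $\{|y|<r\}$ and equal to $1$ near $0$, with $|y||\nabla\chi|+|y|^2|\nabla^2\chi|\le\delta$. Replacing $\phi$ by $\phi+\delta\chi\psi_1$ gives a $C^{1,1}$ surface $\Sigma'$ of the same type.

On $\{|y|<r\}$, the Weingarten map of $\Sigma'$ is, up to sign,
\[
\mathsf B+s(y)\,e_1\otimes e_1+O(\delta^2)+o(1)\quad\text{as }r\to0,\qquad0\le s(y)\le2\delta .
\]
The eigenvalues of $\mathsf B+s\,e_1\otimes e_1$ differ by $\sqrt{A^2+s^2}$. So, for $r$ small,
\begin{equation}\label{second}
A_{\Sigma'}\le A+C\delta^2 .
\end{equation}

The function $\psi=\frac12y\cdot\mathsf By+\delta\psi_1$ is a blow-up of $\Sigma'$. We estimate $T_\psi$ on $\C^2$-valued functions. Let $s_-$ be a unit vector with $\sigma_2s_-=-s_-$, and $s_+=\sigma_1s_-$. With $w=y_1+it$, put
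\[
F_0=(w+i)^{-3}s_-+\overline{(w+i)^{-4}}\,s_+ .
\]
Then $DF_0=0$. The coefficients of $E_\psi$ do not depend on $y_2$. Denote by $\langle\cdot,\cdot\rangle_0$ and $\|\cdot\|_0$ the scalar product and norm in the variables $(y_1,t)$. The computation leading to \eqref{symbol}, with $\hat\xi=\pm e_1$, shows that the quadratic part of $\psi$ contributes $\frac A2\|F_0\|_0^2$ to $\langle F_0,E_\psi F_0\rangle_0$.

For the other part, $E_{\psi_1}F_0=-DK_{\psi_1}F_0$. At $t=0$,
\[
\sigma_3K_{\psi_1}F_0=-2\psi_1\sigma_1\partial_1F_0-(\partial_1\psi_1)\sigma_1F_0 .
\]
Green's formula and an integration by parts in $y_1$ give
\begin{align*}
\langle F_0,E_{\psi_1}F_0\rangle_0&=-i\int_{t=0}F_0^*\sigma_3K_{\psi_1}F_0\,dy_1=-2\int_{t=0}\psi_1\im(F_0^*\sigma_1\partial_1F_0)\,dy_1\\
&=-2\im\int_0^\infty\frac{y_1^2\,dy_1}{(y_1+i)^8}=\frac2{105}.
\end{align*}
Let $F_L=L^{-1/2}\chi_1(y_2/L)F_0$, with $\chi_1\in C_c^\infty(\R)$ real and $\|\chi_1\|=1$. Then $\|tDF_L\|=O(1/L)$, so $\|F_L-\Pi F_L\|_*\to0$ by Lemma \ref{lT}(ii). Also $\langle F_L,E_\psi F_L\rangle\to\langle F_0,E_\psi F_0\rangle_0$. Therefore
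\[
\max\Sp(T_\psi)\ge\frac A4+\frac{\delta}{105\,\|F_0\|_0^2}.
\]
For small $\delta$, comparison with \eqref{second} shows that $\mathcal S(\Sigma')$ contains a point $\lambda_0>A_{\Sigma'}/4$. Dilating $\Sigma'$ by a factor $\Lambda$ divides both $\mathcal S(\Sigma')$ and $A_{\Sigma'}$ by $\Lambda$. For large $\Lambda$, the point of \eqref{general} corresponding to $\lambda_0/\Lambda$ lies in $(-m,m)$. It does not belong to the right-hand side of \eqref{interval}, which proves (iii).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AMV} N. Arrizabalaga, A. Mas, L. Vega, \emph{Shell interactions for Dirac operators}, J. Math. Pures Appl. 102 (2014), 617--639.
\bibitem{BBHP} J. Behrndt, B. Benhellal, M. Holzmann, K. Pankrashkin, \emph{Essential spectrum of singularly perturbed Dirac operators on bounded domains}, arXiv:2611.17994.
\bibitem{BEHL} J. Behrndt, P. Exner, M. Holzmann, V. Lotoreichik, \emph{On Dirac operators in $\R^3$ with electrostatic and Lorentz scalar $\delta$-shell interactions}, Quantum Stud. Math. Found. 6 (2019).
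\bibitem{BH} J. Behrndt, M. Holzmann, \emph{On Dirac operators with electrostatic $\delta$-shell interactions of critical strength}, J. Spectr. Theory 10 (2020), 147--184.
\bibitem{BHOP} J. Behrndt, M. Holzmann, T. Ourmi\`eres-Bonafos, K. Pankrashkin, \emph{Two-dimensional Dirac operators with singular interactions supported on closed curves}, J. Funct. Anal. 279 (2020), 108700.
\bibitem{BHSS} J. Behrndt, M. Holzmann, C. Stelzer, G. Stenzel, \emph{Boundary triples and Weyl functions for Dirac operators with singular interactions}, arXiv:2211.05191.
\bibitem{B1} B. Benhellal, \emph{Spectral properties of the Dirac operator coupled with $\delta$-shell interactions}, Lett. Math. Phys. 112 (2022); arXiv:2102.10207. Numbering refers to the arXiv version.
\bibitem{B2} B. Benhellal, \emph{Spectral analysis of Dirac operators with delta interactions supported on the boundaries of rough domains}, arXiv:2104.09956.
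\bibitem{BP} B. Benhellal, K. Pankrashkin, \emph{Curvature contribution to the essential spectrum of Dirac operators with critical shell interactions}, Pure Appl. Anal. 6 (2024), 237--252.
\bibitem{BPZ} B. Benhellal, K. Pankrashkin, M. Zreik, \emph{On the self-adjointness of two-dimensional relativistic shell interactions}, J. Operator Theory 93 (2025), 569--591; corrected version arXiv:2307.12772.
\bibitem{BCC} A.-S. Bonnet-Ben Dhia, L. Chesnel, P. Ciarlet Jr., \emph{$T$-coercivity for scalar interface problems between dielectrics and metamaterials}, ESAIM Math. Model. Numer. Anal. 46 (2012).
\bibitem{BCF} W. Borrelli, P. Carimati, D. Fermi, \emph{On two-dimensional Dirac operators with critical delta-shell interactions}, arXiv:2601.23053.
\bibitem{CF} R. Coifman, C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. 51 (1974), 241--250.
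\bibitem{DES} J. Dittrich, P. Exner, P. \v Seba, \emph{Dirac operators with a spherically symmetric $\delta$-shell interaction}, J. Math. Phys. 30 (1989), 2875--2882.
\bibitem{Fr} K. O. Friedrichs, \emph{The identity of weak and strong extensions of differential operators}, Trans. Amer. Math. Soc. 55 (1944), 132--151.
\bibitem{Mas} A. Mas, \emph{Dirac operators, shell interactions, and discontinuous gauge functions across the boundary}, J. Math. Phys. 58 (2017).
\bibitem{Ng} H.-M. Nguyen, \emph{Limiting absorption principle and well-posedness for the Helmholtz equation with sign changing coefficients}, J. Math. Pures Appl. 106 (2016).
\bibitem{OV} T. Ourmi\`eres-Bonafos, L. Vega, \emph{A strategy for self-adjointness of Dirac operators: applications to the MIT bag model and $\delta$-shell interactions}, Publ. Mat. 62 (2018); arXiv:1612.07058.
\bibitem{RRS} V. Rabinovich, S. Roch, B. Silbermann, \emph{Limit Operators and Their Applications in Operator Theory}, Birkh\"auser, 2004.
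\end{thebibliography}

\end{document}
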